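\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\rk}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{On the Normal Bundle of a General Rational Curve in a Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Any $r+3$ general points of $\PP^r$ lie on a rational normal curve, and any
$3d-1$ general points of the plane lie on a rational curve of degree $d$. In both
cases the number of points is the one predicted by counting parameters. On other
homogeneous spaces this prediction can be wrong. For instance, rational curves
of degree $7$ in the Grassmannian $G(3,6)$ depend on $48$ parameters and each point
imposes $8$ conditions, yet no such curve passes through $6$ general points.

Questions of this kind are governed by the normal bundle. A vector bundle on
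$\PP^1$ is a sum of line bundles, and it is called {\em balanced} if their degrees
differ by at most $1$. A curve can be moved through $m$ general points when all
summands of its normal bundle have degree at least $m-1$. So the count of
parameters is correct whenever the normal bundle is balanced, and one is led to the
following problem:

\medskip

{\em determine the normal bundle of a general rational curve of given degree.}

\medskip

For projective spaces the answer is due to Sacchiero \cite{Sa}: a general
nondegenerate rational curve has balanced normal bundle. This remains true in every
characteristic other than $2$ \cite{LV}, and the answer in characteristic $2$ is
given in \cite{CLV}. For Grassmannians, Coskun, Larson and Vogt \cite{CLV} found
several obstructions to balancedness and conjectured that there are no others.

\bigskip

In this paper we solve the problem for all Grassmannians, in all degrees and in
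all characteristics. In particular we prove their conjecture.

\bigskip

Let $\KK$ be an algebraically closed field and let $G=G(a,a+b)$ be the Grassmannian
of $a$-dimensional subspaces of $\KK^{a+b}$. The maps $f:\PP^1\to G$ of Pl\"ucker
degree $d\ge1$ form a smooth irreducible variety \cite{St}. If $f$ is unramified, its
normal bundle $N_f=f^*T_G/T_{\PP^1}$ has rank $ab-1$ and degree $(a+b)d-2$. Write
\[
d=aq_1+r_1=bq_2+r_2,\qquad 0\le r_1<a,\quad 0\le r_2<b,
\]
and put
\[
q=q_1+q_2,\quad m_0=(a-r_1)(b-r_2),\quad m_2=r_1r_2,\quad m_1=ab-m_0-m_2 .
\]

\begin{theorem}\label{normal}
Let $2\le a\le b$, and let $f:\PP^1\to G(a,a+b)$ be a general map of degree $d$.
Then $f$ is unramified, and its normal bundle is as follows.
\begin{enumerate}
\item[\rm(i)] If $d\ge b$ and $q>m_0$, then $N_f$ is balanced.
\item[\rm(ii)] If $d\ge b$ and $q\le m_0$, then
\[
N_f\cong\OO(q)^{m_0-q+1}\oplus\OO(q+1)^{m_1+q-2}\oplus\OO(q+2)^{m_2}.
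\]
\item[\rm(iii)] If $a<d<b$, then
\[
N_f\cong N'\oplus\bigl(\OO(q_1)^{a-r_1}\oplus\OO(q_1+1)^{r_1}\bigr)^{b-d},
\]
where $N'$ is the bundle given by {\rm(i)} or {\rm(ii)} for degree $d$ in $G(a,a+d)$.
\item[\rm(iv)] If $d\le a$, then
$N_f\cong\OO(2)^{d^2-1}\oplus\OO(1)^{d(a+b-2d)}\oplus\OO^{(a-d)(b-d)}$.
\end{enumerate}
\end{theorem}

{\bf Corollary} {\it
Let $\KK$ have characteristic $0$ and let $2\le a\le b$. The largest number of
general points of $G(a,a+b)$ that lie on a rational curve of degree $d$ is $q+1$ if
$d<b$ or $q\le m_0$. In all other cases it is the expected number
\[
1+\left\lfloor\frac{(a+b)d-2}{ab-1}\right\rfloor .
\]
For $d\ge b$ it falls short of the expected number exactly when
$m_0-m_2<q\le m_0$, and then it falls short by one.}

\bigskip

{\em Remarks.} 1) Conjecture 1.2 of \cite{CLV}, restated as Conjecture 3.21 of
\cite{CLV2}, says that for $a\le b$ the bundle $N_f$ is balanced unless one of the
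following holds:
\begin{itemize}
\item $d<b$ and $d\notin\{1,a\}$;
\item the characteristic is $2$, $a=1$, and $d\not\equiv1$ modulo $b-1$;
\item $r_1r_2\ne0$ and $q\le m_0$.
\end{itemize}
The last item has to be read for $d>1$, since the normal bundle of a line is
balanced. It is shown in \cite{CLV} that $N_f$ is unbalanced in these cases. The case
$a=1$ of the conjecture is the result on projective spaces recalled above, and
theorem \ref{normal} gives all the remaining cases.

2) Mandal \cite{Ma} studied the splitting of $f^*T_G$. Ran \cite{Ra} proved that
$N_f$ is balanced for infinitely many $d$ when $a=2$ or $a=b$. The main theorem of
\cite{CLV} is that the degrees of the summands of $N_f$ always differ by at most $2$;
the reductions to smaller Grassmannians used in (iii) and (iv) are also found there.
Cao \cite{Ca} recently proved the conjecture for $G(2,4)$, $G(2,5)$ and $G(2,6)$.

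3) Over $\mathbb C$, suppose that $d\ge b\ge a\ge2$ and $(a+b)d-2=(m-1)(ab-1)$. The
degree $d$, genus zero Gromov--Witten invariant of $G$ with $m$ point insertions counts
the rational curves through $m$ general points \cite{FP}. By the corollary it is
positive except when $r_1r_2\ne0$ and $q=m_0-m_2+1$. The example in $G(3,6)$ above is
such an exception, with $N_f\cong\OO(4)\oplus\OO(5)^6\oplus\OO(6)$.

\bigskip

We deduce theorem \ref{normal} from a statement about the differential of $f$.
Let $S$ and $Q$ be the tautological subbundle and quotient bundle on $G$, and put
$E_f=f^*S^\vee$ and $F_f=f^*Q$. These bundles have degree $d$, and
$f^*T_G=E_f\otimes F_f$. The transpose of $df$ maps $f^*T_G^\vee$ to
$\Omega_{\PP^1}=\OO(-2)$. For each integer $k$ it induces a linear map
\[
\mu_k(f):H^0\bigl(E_f^\vee\otimes F_f^\vee(k)\bigr)\longrightarrow H^0\bigl(\OO(k-2)\bigr).
\]

\begin{theorem}\label{rank}
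Let $a,b\ge2$ and $d\ge\max(a,b)$. For a general map $f:\PP^1\to G(a,a+b)$ of
degree $d$, the bundles $E_f$ and $F_f$ are balanced, and every $\mu_k(f)$ is
injective or surjective.
\end{theorem}

{\em Remark.} In other words, the $ab$ entries of $df$ generate an ideal with the same
Hilbert function as $ab$ general binary forms of the same degrees. The balancedness
of $E_f$ and $F_f$ is known \cite{Ma}. To prove the rest we specialize $df$ to a matrix
of rank one, whose entries are products of polynomials. The specialization breaks
lines off the curve, as does the one-secant degeneration of \cite[\S4]{CLV}. We keep a
curve of carefully chosen degree $u$ in $\PP^b\subset G$, and the degree $u$ is allowed
to depend on $k$. Section 2 states the resulting estimate and derives theorem
\ref{normal} from theorem \ref{rank}. The estimate is proved in section 3, and theorem
\ref{rank} in section 4.

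\section{Lemma}

Assume that $a,b\ge2$ and $d\ge\max(a,b)$, so that $q_1,q_2\ge1$. Let
\[
E=\bigoplus_{i=1}^a\OO(e_i),\qquad F=\bigoplus_{s=0}^{b-1}\OO(\ell_s)
\]
be the balanced bundles of degree $d$ and ranks $a$ and $b$. Write
$\ell_s=q_2+\epsilon_s$, where $\epsilon_s=1$ for the last $r_2$ indices and
$\epsilon_s=0$ for the others. In particular $\ell_0=q_2$. Fix an integer $k$ and set
\begin{equation}\label{nv}
n=k+1-q_2,\qquad v_s=h^0\bigl(E^\vee(k-\ell_s)\bigr)=[\,a(n-\epsilon_s)-d\,]_+ ,
\end{equation}
where $[x]_+=\max(x,0)$. If $E_f\cong E$ and $F_f\cong F$, the source of $\mu_k(f)$ has
dimension $v_0+\dots+v_{b-1}$.

\bigskip
{\bf Lemma} {\it
Let $u$ be an integer with $1\le u\le q_1$ and $1\le n-u\le v_0$. Let $Y$ be a set of
$u+q_2-2$ elements with the following two structures.

{\bf Blocks}: disjoint, possibly empty, subsets $J_1,\dots,J_{b-1}$ of $Y$, each with
at most $q_2$ elements and with $u-1$ elements in all.

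{\bf Parts}: a partition $Y=Y_1\sqcup\dots\sqcup Y_{b-1}$ into possibly empty subsets
such that
\begin{equation}\label{adm}
|J_r|+|J_r\setminus Y_s|\le\ell_s\qquad\mbox{whenever } J_r\cap Y_s\ne\emptyset .
\end{equation}
Then there is a map $f$ of degree $d$ with $E_f\cong E$, $F_f\cong F$ and
\begin{equation}\label{bound}
\rk\mu_k(f)\ \ge\ (n-u)+\sum_{s=1}^{b-1}\min\bigl(|Y_s|,\ v_s,\ n-u-\epsilon_s\bigr).
\end{equation}}

\bigskip

Three comments explain how the lemma is used.

1. The target of $\mu_k(f)$ has dimension
\begin{equation}\label{target}
k-1=(n-u)+|Y| .
\end{equation}
So $\mu_k(f)$ is surjective if each minimum in (\ref{bound}) equals $|Y_s|$. It is
injective if $n-u=v_0$ and each minimum equals $v_s$.

2. We have not assumed $a\le b$. The isomorphism $G(a,a+b)\cong G(b,a+b)$ exchanges
$E_f$ and $F_f$ and preserves $\mu_k(f)$, so the lemma may also be applied with $a$ and
$b$ interchanged.

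3. The maps with $E_f$ and $F_f$ balanced form an open set, which is nonempty by
subsection \ref{poles}. On this set the source of $\mu_k(f)$ has constant dimension, so
the rank of $\mu_k(f)$ is lower semicontinuous. Moreover, if $\mu_k(f)$ is surjective for
one $k\ge2$, it is surjective for all larger $k$. For large $k$ the source is bigger than the
target, so only finitely many $k$ matter. As the space of maps is irreducible, theorem
\ref{rank} will follow once we find, {\em for each $k$ separately}, one map with
$E_f\cong E$ and $F_f\cong F$ for which $\mu_k(f)$ has maximal rank.

\bigskip

We now derive theorem \ref{normal} from theorem \ref{rank}. Let $d\ge b\ge a\ge2$ and let
$f$ be general. Since $\mu_k(f)$ is surjective for large $k$, the map $f$ is unramified,
and the kernel of $\mu_k(f)$ is $H^0(N_f^\vee(k))$. We have $q\ge2$ and
\[
f^*T_G\cong\OO(q)^{m_0}\oplus\OO(q+1)^{m_1}\oplus\OO(q+2)^{m_2}.
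\]
Thus $f^*T_G^\vee(k)$ has no sections for $k<q$, has $m_0$ independent sections for
$k=q$, and has no $H^1$ for $k>q$. Theorem \ref{rank} gives
\[
h^0(N_f^\vee(k))=
\begin{cases}
0, & k<q,\\
[\,m_0-q+1\,]_+, & k=q,\\
[\,\chi(N_f^\vee(k))\,]_+, & k>q.
\end{cases}
\]
If $q>m_0$, then no twist of $N_f^\vee$ has both $H^0$ and $H^1$ nonzero. This means
that $N_f$ is balanced, which is (i). If $q\le m_0$, then all summands of $N_f$ have
degree at least $q$, and exactly $m_0-q+1$ of them have degree $q$. In this case
$N_f^\vee(q+1)$ has sections, hence no $H^1$, so all summands have degree at most
$q+2$. The rank and the degree of $N_f$ now determine the other two multiplicities,
which proves (ii).

Next let $d<b$. Since $E_f$ is globally generated, $h^0(E_f)=a+d$, so all the subspaces
$f(t)$ lie in one subspace of dimension $a+d$. Hence a general $f$ is a translate of a
general map $f'$ to $G(a,a+d)$. A complement to that subspace gives a splitting
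$N_f=N_{f'}\oplus E_f^{\,b-d}$. This proves (iii). If $d\le a$, the same reduction and
its dual bring us to $G(d,2d)$, where the normal bundle is $\OO(2)^{d^2-1}$ by (ii), or
trivially if $d=1$. Here $E_f=\OO(1)^d\oplus\OO^{a-d}$ and
$F_f=\OO(1)^d\oplus\OO^{b-d}$, and (iv) follows.

For the corollary, let $\nu$ be the smallest degree of a summand of $N_f$ for general $f$.
Consider the evaluation map
\[
(f,t_1,\dots,t_m)\longmapsto(f(t_1),\dots,f(t_m))\in G^m .
\]
At distinct points $t_i$ its differential is surjective exactly when
$H^0(N_f)\to\bigoplus_iN_f|_{t_i}$ is surjective, that is, when $m\le\nu+1$. In
characteristic $0$ the evaluation map is therefore dominant exactly when $m\le\nu+1$.
By theorem \ref{normal}, $\nu=q$ if $d<b$ or $q\le m_0$, and otherwise $\nu$ is the
integer part of the slope of $N_f$. The last assertion of the corollary follows from
\[
\frac{(a+b)d-2}{ab-1}=q+1+\frac{q-1-m_0+m_2}{ab-1},
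\]
since for $d\ge b$ and $q\le m_0$ this number lies in $[q,q+2)$.

\section{Partial fractions and products}

Let $t$ be a coordinate on $\mathbb A^1\subset\PP^1$. We identify $H^0(\OO(j))$ with the
space $P_j$ of polynomials in $t$ of degree at most $j$, so $P_j=0$ for $j<0$. We use
$dt$ to identify $\Omega_{\PP^1}$ with $\OO(-2)$.

\subsection{Curves with prescribed poles}\label{poles}

Write $\KK^{a+b}=A\oplus B$ with $\dim A=a$ and $\dim B=b$. Choose distinct points
$x_1,\dots,x_d\in\mathbb A^1$ and nonzero vectors $h_j\in A^\vee$ and $p_j\in B$ for
$j=1,\dots,d$. Let $\mathcal E\supset A^\vee\otimes\OO$ be the sheaf of rational sections
that are regular away from the $x_j$ and have at most a simple pole at each $x_j$,
with residue in $\KK h_j$. Define $\mathcal F\supset B\otimes\OO$ in the same way from the
$p_j$. These are vector bundles of degree $d$, and each
\[
\theta_j=h_j\otimes p_j\,\frac{dt}{(t-x_j)^2}
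\]
is a global section of $\mathcal E\otimes\mathcal F\otimes\Omega_{\PP^1}$.

For nonzero scalars $c_1,\dots,c_d$, let $f$ be the map sending $t$ to the graph of
\[
Z(t)=-\sum_{j=1}^d\frac{c_j\,h_j\otimes p_j}{t-x_j}\ :\ A\longrightarrow B .
\]
Projection to $A$ identifies $f^*S$ with the sheaf of regular sections $\alpha$ of
$A\otimes\OO$ for which $Z\alpha$ is regular. This says that $h_j(\alpha(x_j))=0$ for all
$j$, so $f^*S=\mathcal E^\vee$. The map $(\alpha,\beta)\mapsto\beta-Z\alpha$ identifies
$f^*Q$ with $B\otimes\OO+Z(A\otimes\OO)=\mathcal F$. It sends the derivative of
$(\alpha,Z\alpha)$ to $Z'\alpha$. Therefore $f$ has degree $d$, and
\begin{equation}\label{df}
E_f=\mathcal E,\qquad F_f=\mathcal F,\qquad df=Z'(t)\,dt=\sum_jc_j\theta_j .
\end{equation}
If the $h_j$ and the $p_j$ are basis vectors, each used as evenly as possible, then both
bundles are balanced.

Any section $\theta$ of $\mathcal E\otimes\mathcal F\otimes\Omega_{\PP^1}$ defines, by
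contraction, a map
\[
\mu_k(\theta):H^0(\mathcal E^\vee\otimes\mathcal F^\vee(k))\longrightarrow P_{k-2}.
\]
The bundles in (\ref{df}) do not depend on the $c_j$, and the rank of
$\mu_k(\sum c_j\theta_j)$ is lower semicontinuous in $(c_j)\in\KK^d$. Hence:

\medskip

{\em for every linear combination $\theta$ of the $\theta_j$, with zero coefficients
allowed, there is a map $f$ with $E_f=\mathcal E$, $F_f=\mathcal F$ and
$\rk\mu_k(f)\ge\rk\mu_k(\theta)$.}

\subsection{Differentials of rank one}\label{rankone}

Let $J_0,\dots,J_{b-1}$ be disjoint subsets of $\mathbb A^1$, each with at most $q_2$ points.
Let $J$ be their union, and assume that $u=|J|$ satisfies $1\le u\le q_1$. Put
\[
\psi_r=\prod_{x\in J_r}(t-x),\qquad\psi=\prod_r\psi_r,\qquad
\kappa_r=\psi\,\psi_r\sum_{x\in J_r}\frac1{(t-x)^2}.
\]
Then $\kappa_r\in P_{u+|J_r|-2}$. In every characteristic,
\begin{equation}\label{kappa}
\kappa_r\mbox{ vanishes on }J\setminus J_r\mbox{ and at no point of }J_r .
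\end{equation}

\medskip
{\bf Proposition} {\it
Let $g=(g_1,\dots,g_a)$, with $g_i\in P_{e_i-u}$, be a nowhere vanishing section of
$E(-u)$. Let $\phi_{sr}\in P_{\ell_s-|J_r|}$, for $0\le r,s\le b-1$, be arbitrary. Set
\[
w_s=\sum_r\phi_{sr}\kappa_r\in P_{\ell_s+u-2},\qquad
U_s=\sum_ig_i\,P_{k-e_i-\ell_s}\subset P_{k-\ell_s-u}.
\]
Then there is a map $f$ of degree $d$ with $E_f\cong E$, $F_f\cong F$ and
\[
\rk\mu_k(f)\ge\dim\,(w_0U_0+\dots+w_{b-1}U_{b-1}).
\]}

{\em Proof.} View $\phi=(\phi_{sr})$ as a map $\bigoplus_r\OO(|J_r|)\to F$. The dimension
on the right is lower semicontinuous in $\phi$, so we may assume that $\phi$ is general.
Then $\det\phi$ has $d-u$ distinct zeros, all in $\mathbb A^1\setminus J$. Indeed this is an
open condition, and it is satisfied by a suitable diagonal matrix because
$|J_r|\le\ell_r$. Let $X$ be the set of these zeros. We shall present both $E$ and $F$
in the form of subsection \ref{poles}, with poles at the $d$ points of $J\cup X$.

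Let $\beta_r\in H^0(F)$ be $\psi_r$ times the $r$-th column of $\phi$. The sections
$\beta_r$ define a map $\OO^b\to F$ whose determinant $\psi\det\phi$ has simple zeros,
exactly at $J\cup X$. So $F$ has the required form, with $B$ spanned by the $\beta_r$.
At a point of $J_r$ the polar direction is $\beta_r$, because $\beta_r/\psi_r$ is a
regular section of $F$ there.

The quotient of $E$ by the subbundle $g:\OO(u)\to E$ is globally generated, of rank
$a-1\ge1$ and degree $d-u$. Write it as $\bigoplus_{i=1}^{a-1}\OO(\gamma_i)$ with
$\gamma_i\ge0$. Divide $X$ into subsets of sizes $\gamma_i$, and take the section of
$\OO(\gamma_i)$ that vanishes on the $i$-th subset. These $a-1$ sections lift to $E$, since
$H^1(\OO(u))=0$. Together with $h=\psi g$ they define a map $\OO^a\to E$ whose
determinant has simple zeros, exactly at $J\cup X$. So $E$ has the required form too.
At every point of $J$ the polar direction is $h$, because $h/\psi=g$ is regular there.

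Let $\theta$ be the sum of those $\theta_j$ whose poles lie in $J$. Then
\[
\theta=\sum_r\sum_{x\in J_r}h\otimes\beta_r\,\frac{dt}{(t-x)^2}
=\frac h\psi\otimes\sum_r\kappa_r\frac{\beta_r}{\psi_r}\,dt .
\]
In the given splittings of $E$ and $F$, the entries of $\theta$ are therefore the products
$g_iw_s$. So the image of $\mu_k(\theta)$ is $\sum_sw_sU_s$, and the last assertion of
subsection \ref{poles} applies. \hfill$\square$

\subsection{Evaluation at points}

We now prove the lemma by choosing $g$, the points, and $\phi$, in this order.

The space $U_s$ is the image of a space of dimension $v_s$ in the space
$P_{k-\ell_s-u}$, which has dimension $n-u-\epsilon_s$. For general $g$,
\begin{equation}\label{U}
\dim U_s=\min(v_s,\ n-u-\epsilon_s)\qquad\mbox{for all }s .
\end{equation}
This is the well-known maximal rank property of general binary forms \cite{Fr}, and
it is easily checked. Fix $s$ and take $g_i=t^{\alpha_i}$ with $0\le\alpha_i\le e_i-u$.
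The exponents occurring in $g_iP_{k-e_i-\ell_s}$ form an interval, possibly empty, which
can be placed anywhere in $\{0,\dots,k-\ell_s-u\}$. So the intervals can be made disjoint
or made to cover that set, according to their total length. The condition is open in $g$,
hence a general $g$ satisfies it for all $s$. A general $g$ also vanishes nowhere, since
$a\ge2$ and $e_i\ge u$. Fix such a $g$. As $n-u\le v_0$, we have $U_0=P_{n-u-1}$.

Next identify $Y$ with a general set of points of $\mathbb A^1$. General points impose
independent conditions on a space of polynomials until that space is exhausted. So
evaluation $U_s\to\KK^{Y_s}$ has rank $\min(|Y_s|,\dim U_s)$. Choose one more point
$x_0\notin Y$, and put
\[
J_0=\{x_0\},\qquad R=Y\setminus(J_1\cup\dots\cup J_{b-1}).
\]
Then $|J|=u$ and $|R|=q_2-1$. The polynomial $\kappa_0=\psi/(t-x_0)$ vanishes on
$Y\setminus R$ and at no point of $R$.

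For the row $s=0$ of $\phi$, take $\phi_{00}=\prod_{y\in R}(t-y)\in P_{\ell_0-1}$ and
$\phi_{0r}=0$ for $r\ge1$. Then
\[
w_0=\prod_{y\in Y}(t-y).
\]
By (\ref{target}), the space $w_0U_0$ is exactly the kernel of the evaluation map
$P_{k-2}\to\KK^Y$. It has dimension $n-u$.

For $s,r\ge1$, take $\phi_{sr}=0$ if $J_r\cap Y_s=\emptyset$, and
\[
\phi_{sr}=\prod_{y\in J_r\setminus Y_s}(t-y)
\]
otherwise. Condition (\ref{adm}) says that $\phi_{sr}\in P_{\ell_s-|J_r|}$. By
(\ref{kappa}), whatever $\phi_{s0}$ may be, $w_s$ is nonzero at a point of $Y\setminus R$
if and only if that point lies in $Y_s$. Since $|R|\le\ell_s$, we can choose
$\phi_{s0}\in P_{\ell_s-1}$ so that $w_s$ takes any prescribed values on $R$. We prescribe
the value $1$ on $R\cap Y_s$ and the value $0$ on $R\setminus Y_s$.

Now, for $s\ge1$, the polynomial $w_s$ vanishes on $Y\setminus Y_s$ and at no point of
$Y_s$. Hence the image of $w_sU_s$ in $\KK^Y=\bigoplus_s\KK^{Y_s}$ lies in the summand
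$\KK^{Y_s}$ and has dimension $\min(|Y_s|,\dim U_s)$. It follows that
\[
\dim\sum_{s=0}^{b-1}w_sU_s=(n-u)+\sum_{s=1}^{b-1}\min(|Y_s|,\dim U_s).
\]
Together with (\ref{U}) and the proposition, this proves the lemma.

\section{Partitions}

It remains to prove theorem \ref{rank}. By comment 3 of section 2, we may fix $k$ and
look for a single map for which $\mu_k$ has maximal rank. If $v_0=0$, then all $v_s$
vanish and there is nothing to prove. So assume $v_0>0$. Then (\ref{nv}) gives
\[
v_0=an-d,\qquad v_s=[\,v_0-a\epsilon_s\,]_+,\qquad n\ge q_1+1 .
\]

Suppose first that $v_0<n$. In this case we do not assume $a\le b$. Take
\[
u=n-v_0=d-(a-1)n .
\]
Then $1\le u\le d-(a-1)(q_1+1)\le q_1$, and
\begin{equation}\label{au}
au=d-(a-1)v_0 .
\end{equation}
Also $v_s\le v_0-\epsilon_s=n-u-\epsilon_s$, so the bound (\ref{bound}) becomes
\[
v_0+\sum_{s\ge1}\min(|Y_s|,v_s).
\]
By comment 1 of section 2, it is enough to find blocks and parts, satisfying (\ref{adm}),
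such that
\begin{equation}\label{goal}
|Y_s|\le v_s\ \mbox{ for all }s\ge1,\qquad\mbox{or}\qquad
|Y_s|\ge v_s\ \mbox{ for all }s\ge1 .
\end{equation}

\bigskip
{\bf A proof when $v_0<n$ and $v_0\le q_2$:}

By (\ref{au}),
\[
2u\le d-1\le b(q_2+1)-2\le2(b-1)q_2+2,
\]
where the two sides of the last inequality differ by $(b-2)(q_2-1)+2$. So
$u-1\le(b-1)q_2$.

Put the elements of $Y$ into the parts one at a time. First fill every $Y_s$ up to $v_s$
elements, then fill every $Y_s$ up to $q_2$ elements, and then continue arbitrarily,
stopping when $Y$ is exhausted. This makes sense because $v_s\le q_2$. The partition
satisfies (\ref{goal}), and
\[
\sum_{s\ge1}\min(|Y_s|,q_2)=\min\bigl(|Y|,(b-1)q_2\bigr)\ge u-1 .
\]
We can therefore choose blocks $J_s\subset Y_s$, each with at most $q_2$ elements and with
$u-1$ elements in all. Every block lies in a single part, so (\ref{adm}) holds.

\bigskip
{\bf A proof when $q_2<v_0<n$:}

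Let $c=\lfloor(q_2+1)/2\rfloor$, so that $1\le c\le q_2$. Call a block {\em small} if it has
at most $c$ elements. If a small block $J_r$ meets $Y_s$, then
\[
|J_r|+|J_r\setminus Y_s|\le2c-1\le q_2 .
\]
Thus (\ref{adm}) puts no restriction on the elements of small blocks, nor on the elements
outside the blocks.

Since $d<b(q_2+1)$ and $v_0\ge q_2+1$, equation (\ref{au}) gives $au<(b-1)(q_2+1)$. If
$a\ge3$, or if $q_2$ is odd, then $q_2+1\le ac$, and so $u<(b-1)c$. We can then take all the
blocks small, and any partition satisfying (\ref{goal}) will do.

There remains the case $a=2$, $q_2=2c$. Here
\[
2u=d-v_0<2(b-1)c+r_2 .
\]
So we can take all the blocks small except for at most $r_2/2$ {\em large} blocks, each of
size $c+1\le q_2$. Consider the $r_2$ indices $s$ with $\epsilon_s=1$; none of them is $0$.
They have $\ell_s=2c+1$, so (\ref{adm}) holds for them whatever $Y_s$ may be. They also have
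$v_s=v_0-2\ge2c-1$. The number of elements in the large blocks is at most
\[
\frac{r_2}2(c+1)\le r_2(2c-1).
\]
Put these elements into the parts with $\epsilon_s=1$, at most $v_s$ of them in $Y_s$. The other
elements are unrestricted. Use them to fill every $Y_s$ up to $v_s$ elements as long as they
last, and place any surplus arbitrarily. Then (\ref{adm}) and (\ref{goal}) hold.

\bigskip
{\bf A proof in the remaining case:}

By duality we may assume $a\le b$, so that $q_1\ge q_2$. By the two cases above we may
also assume $v_0\ge n$. Apply the lemma with $u=1$. All blocks are empty and
$|Y|=q_2-1$. Moreover $n-1-\epsilon_s\ge q_1-1\ge|Y|$. By comment 1 of section 2, we obtain a
map with $\mu_k$ surjective provided that
\begin{equation}\label{last}
v_1+\dots+v_{b-1}\ge q_2-1 .
\end{equation}
If $r_2\le b-2$, then $v_1=v_0\ge n>q_2$, and (\ref{last}) holds. If $v_0>a$, it holds as well,
because
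\[
v_1+\dots+v_{b-1}\ge(b-1)(v_0-a)\ge(a-1)(v_0-a)\ge v_0-2\ge n-2\ge q_2-1 .
\]

Finally let $r_2=b-1$ and $v_0\le a$. Then $n=q_1+1$, that is, $k=q_1+q_2$. Interchange $a$
and $b$. The numbers $n$ and $v_0$ of (\ref{nv}) are replaced by
\[
n'=k+1-q_1=q_2+1,\qquad v_0'=b(q_2+1)-d=b-r_2=1 .
\]
Thus $0<v_0'<n'$, and this case was settled above with no assumption on the order of $a$
and $b$. The proof of theorem \ref{rank} is complete.

\end{document}
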